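\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Tb}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\numberwithin{equation}{section}

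\begin{document}
\title[Smooth subshifts over sofic groups]{Weak expansiveness of smooth subshifts over sofic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we extend to all sofic groups the theorems of Newhouse and Buzzi on the entropy of $C^\infty$ maps. The role of a smooth map is played by a smooth subshift, a closed invariant set of manifold-valued configurations which solve a smooth local equation. The role of the Lyapunov exponents is played by the Fuglede--Kadison determinant of the linearized equation. We prove that a $C^\infty$ subshift is asymptotically $h$-expansive whenever this determinant is bounded away from zero, so that it has a measure of maximal entropy. For $C^r$ equations, the sum of the sofic entropy and $\frac1{r-1}$ times the logarithm of the determinant is upper semi-continuous, and the coefficient is optimal for every sofic group.

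The condition on the determinant is automatic for smooth recursions and nonlinear Laplace equations over left-orderable groups, and for finitely presented algebraic actions of finite entropy. The proofs rest on a Yomdin-type covering theorem for sparse systems of equations whose constants do not depend on the number of unknowns.
\end{abstract}

\maketitle

\section{Introduction}

Entropy counts the orbits of a dynamical system which can be told apart with finite precision. For actions of sofic groups it was introduced by L. Bowen \cite{Bowen} and brought to its general form by Kerr and Li \cite{KL11,KL13}. In that theory orbit segments are replaced by microstates, which are approximate orbits indexed by finite models of the group. Many questions, starting with the existence of measures of maximal entropy, depend on knowing how much entropy remains hidden below a given precision.

\medskip

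For a single map the hidden part is measured by the tail entropy of Misiurewicz \cite{Mi}, and the map is asymptotically $h$-expansive if its tail entropy vanishes. Two large classes of maps have this property without being expansive. The first consists of the endomorphisms of compact groups with finite entropy \cite{Mi}. The second consists of all $C^\infty$ maps of compact manifolds. This is a theorem of Buzzi \cite{Buzzi}, which rests on Yomdin's work \cite{Yomdin} and implies Newhouse's theorem \cite{Newhouse} that such maps have measures of maximal entropy.

For $C^r$ maps entropy can appear at arbitrarily small scales. Downarowicz and Maass \cite{DM}, Burguet \cite{Burguet}, Burguet and Liao \cite{BL}, and Luo and Yang \cite{LY25} bounded it in low dimensions by $\frac1{r-1}$ times a drop in the positive Lyapunov exponents. Recently Luo and Yang \cite{LY26} obtained symbolic extensions of $C^{1,\alpha}$ maps in all dimensions, as conjectured by Downarowicz and Newhouse \cite{DN}.

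Chung and Zhang \cite{CZ} defined tail entropy and asymptotic $h$-expansiveness for actions of sofic groups, and showed that the latter yields measures of maximal entropy. Their examples over general sofic groups are expansive or have no positive entropy. They extended Misiurewicz's theorem to amenable groups, and asked about the sofic case. As for Buzzi's theorem, they pointed out that a smooth action on a manifold has zero entropy once the acting amenable group contains $\Zb$ with infinite index. So one is led to ask: what is a smooth system over a sofic group, and is it asymptotically $h$-expansive?

\medskip

This paper answers the question. We regard a map $f:M\to M$ through its space of orbits, the set of solutions in $M^{\Zb}$ of the equation $x_{n+1}=f(x_n)$. Over a group $G$ we consider in the same way the solutions in $M^G$ of a local equation
$$\Phi\big((x_{gs})_{s\in S}\big)=0\qquad(g\in G),$$
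where $S\subset G$ is finite and $\Phi$ is smooth. Spaces of this kind go back to Gromov \cite{Gro99}. They include all finitely presented algebraic actions, whose entropy is governed by Fuglede--Kadison determinants through the work of Deninger \cite{Den}, Li \cite{Li}, Hayes \cite{Hayes} and others. For a nonlinear equation, the linearization has a Fuglede--Kadison determinant $e^{\Lambda(\mu)}$ with respect to each invariant measure $\mu$. For the orbit space of a map, $\Lambda(\mu)$ is the sum of the positive Lyapunov exponents, by a form of the Thouless formula which we shall not need.

Our main result is that, for every sofic group and every sofic approximation, \emph{a $C^\infty$ subshift on which $\Lambda$ is bounded below is asymptotically $h$-expansive} (Theorem \ref{T-smooth}). In finite smoothness the tail entropy is at most $\frac1{r-1}$ times the largest jump of $\Lambda$, and $h_\mu+\Lambda(\mu)/(r-1)$ is upper semi-continuous jointly in the equation and the measure (Theorem \ref{T-finite}). The coefficient cannot be lowered for any sofic group, and the bound on $\Lambda$ cannot be dropped (Example \ref{E-sharp}).

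In the natural examples the bound on $\Lambda$ comes for free. For instance, for every $C^\infty$ map $f:M\times M\to M$, the solutions of $x_g=f(x_{ga},x_{gb})$ over the free group $\langle a,b\rangle$ form an asymptotically $h$-expansive system, whose entropy depends upper semi-continuously on $f$ (Corollary \ref{C-rec}). We also answer \cite[Question 7.8]{CZ} affirmatively for finitely presented algebraic actions (Theorem \ref{T-alg}); we do not treat that question for general compact groups. For $G=\Zb$ our theorems belong to the line of work recalled above, and we claim no novelty there. Their point is that $G$ need not be amenable.

\medskip

Yomdin's method replaces a map by its Taylor polynomials. This costs a constant at each step, and the constant is removed by passing to a high power of the map. A non-amenable group offers neither powers nor F\o lner sets. We therefore regard a microstate as an approximate solution of one sparse system of equations in $N$ unknowns, and prove a covering theorem which is uniform in $N$ (Theorem \ref{T-cover}). Counting microstates through small singular values follows the linear theory \cite{Li,Hayes}.

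Two difficulties are new in the nonlinear case. First, only a small proportion of the unknowns may be charged for the Taylor approximation. We arrange this by a truncated Lyapunov--Schmidt reduction. Second, a condition on singular values has degree of order $N$, so that the general bounds of semi-algebraic geometry lose a factor $N^{cN}$. We replace that condition by a certificate involving a bounded number of random vectors, as in Hutchinson's trace estimator \cite{Hutch}. We then count points by comparing Lelong's lower bound for volume with a B\'ezout upper bound, a comparison that Gromov used for holomorphic maps \cite{Gro03}.

\medskip

The paper is organized as follows. Section 2 gives the definitions and states the main theorems. Section 3 bounds separated sets for sparse polynomial maps, and section 4 deduces the covering theorem for smooth equations. Section 5 applies it to microstates and proves the main theorems. Sections 6 and 7 verify the condition on the determinant for equations over ordered groups and for algebraic actions, respectively.

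\section{Smooth subshifts over sofic groups}

In this section we recall the entropies that we use, define smooth subshifts and their determinants, and state the main results.

\medskip

\emph{Throughout the paper, $G$ is a countable sofic group with unit $e$, and $\{\sigma_i:G\to\Sym(d_i)\}$ is a fixed sofic approximation with $d_i\to\infty$. We put $\log0=-\infty$.}

\medskip

We follow \cite[\S2 and \S3]{CZ}. Let $G$ act continuously on a compact metric space $(X,\dist)$, and let $\cM(X,G)$ be the space of invariant Borel probability measures. For a finite set $E\subset G$, $\delta>0$ and a map $\sigma:G\to\Sym(d)$, the set $X^d_{E,\delta,\sigma}$ of \emph{microstates} consists of all $(x^1,\dots,x^d)\in X^d$ with
$$\frac1d\sum_{a=1}^d\dist^2(gx^a,x^{\sigma_g(a)})<\delta^2\quad\text{for all }g\in E.$$
Given a measure $\mu$ and a finite set $\cL\subset C(X)$, the subset $X^d_{E,\delta,\sigma,\mu,\cL}$ is defined by the further conditions $|\frac1d\sum_a\varphi(x^a)-\mu(\varphi)|<\delta$ for $\varphi\in\cL$. Write $\cov(\cU,Y)$ for the least number of members of $\cU$ needed to cover $Y$, and $\cU^d$ for the product cover of $X^d$. For finite open covers $\cU,\cV$ of $X$ set
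\begin{align*}
h_\mu(G,\cU)&=\inf_{\cL,E,\delta}\limsup_{i\to\infty}\frac1{d_i}\log\cov\big(\cU^{d_i},X^{d_i}_{E,\delta,\sigma_i,\mu,\cL}\big),\\
h(G,\cV|\cU)&=\inf_{E,\delta}\limsup_{i\to\infty}\frac1{d_i}\log\max_{U\in\cU^{d_i}}\cov\big(\cV^{d_i},X^{d_i}_{E,\delta,\sigma_i}\cap U\big).
\end{align*}
The \emph{entropy of $\mu$} is $h_\mu=\sup_\cU h_\mu(G,\cU)$. It is an invariant of the measure-preserving action \cite{KL11,KL13}, so it does not change when $X$ is enlarged. Put
$$h(G,X|\cU)=\sup_\cV h(G,\cV|\cU),\qquad h^*(G,X)=\inf_\cU h(G,X|\cU).$$
The \emph{topological entropy} is $h(G,X)=h(G,X|\{X\})$, and it equals $\sup_\mu h_\mu$ \cite{KL11}. The action is \emph{asymptotically $h$-expansive} if $h^*(G,X)\le0$.

We use three facts from \cite{CZ}. The function $\mu\mapsto h_\mu(G,\cU)$ is upper semi-continuous (Proposition 2.2 there). The quantities $h^*(G,X)$ and $h(G,X)$ are less than $\infty$ together (Corollary 3.3). For an asymptotically $h$-expansive action, $\mu\mapsto h_\mu$ is upper semi-continuous (Theorem 3.5).

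\medskip

\emph{From now on, $M\subset\Rb^q$ is a compact $C^\infty$ submanifold without boundary, with the induced metric, and $S\subset G$ is a non-empty finite set.}

\medskip

For $1<r<\infty$, a map is \emph{of class $C^r$} if its derivatives of order $\lceil r\rceil-1$ are H\"older with exponent $r-\lceil r\rceil+1$. For integer $r$ this is slightly weaker than the usual requirement.

The group acts on $M^G$ by $(gx)_h=x_{g^{-1}h}$. For $\Phi:M^S\to\Rb^p$ of class $C^r$ put
$$X_\Phi=\big\{x\in M^G:\Phi((x_{gs})_{s\in S})=0\text{ for all }g\in G\big\}.$$
A \emph{$C^r$ subshift} with equation $\Phi$ is a closed invariant subset $X$ of $X_\Phi$. We always assume $\cM(X,G)\neq\emptyset$, since otherwise $h(G,X)=-\infty$ and there is nothing to prove. An equation with values in a manifold is brought to this form by embedding that manifold in $\Rb^p$.

The \emph{linearization} of the equation at $x\in M^G$ is the bounded operator
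$$\cD_x:\bigoplus_{g\in G}T_{x_g}M\to\ell^2(G,\Rb^p),\qquad(\cD_xv)_g=\sum_{s\in S}\partial_s\Phi\big((x_{gt})_{t\in S}\big)v_{gs},$$
where the direct sum is orthogonal. For $\mu\in\cM(M^G,G)$ define a measure $\nu_{\Phi,\mu}$ on $[0,\infty)$ by
$$\int\psi\,d\nu_{\Phi,\mu}=\int\tr\big(\psi(|\cD_x|)_{e,e}\big)\,d\mu(x),$$
where $|\cD_x|=(\cD_x^*\cD_x)^{1/2}$ and the subscript denotes the diagonal block acting on $T_{x_e}M$. This measure has mass $\dim M$, and its support is bounded in terms of the $C^1$ norm of $\Phi$. Its even moments are integrals of continuous functions of finitely many coordinates. Hence it depends continuously on $(\Phi,\mu)$, for the $C^1$ topology and the weak star topologies.

The logarithm of the Fuglede--Kadison determinant of the linearization is
$$\Lambda(\mu)=\Lambda_\Phi(\mu)=\int\log t\,d\nu_{\Phi,\mu}(t)\in[-\infty,\infty).$$
An atom at $0$ gives the value $-\infty$. For $\tau>0$ put
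$$\Lambda^\tau(\mu)=\frac12\int\log(\tau^2+t^2)\,d\nu_{\Phi,\mu}(t),\qquad W^\tau(\mu)=\int\log^+\frac\tau t\,d\nu_{\Phi,\mu}(t).$$
Then $\Lambda^\tau$ is continuous in $(\Phi,\mu)$, it decreases to $\Lambda$ as $\tau\downarrow0$, and
\begin{equation}\label{e-W}
0\le W^\tau\le\Lambda^\tau-\Lambda.
\end{equation}
In particular $\Lambda$ is upper semi-continuous and bounded above. We call $X$ \emph{nondegenerate} if $\Lambda$ is bounded below on $\cM(X,G)$. This does not require $\cD_x$ to have a bounded inverse: $0$ may well lie in the support of $\nu_{\Phi,\mu}$.

\begin{theorem}\label{T-smooth}
Every nondegenerate $C^\infty$ subshift $X$ over $G$ is asymptotically $h$-expansive. Consequently $h(G,X)<\infty$, the function $\mu\mapsto h_\mu$ is upper semi-continuous on $\cM(X,G)$, and $X$ has a measure of maximal entropy.
\end{theorem}

This will follow from the next result. The lower limit in it includes the value at $\mu$ itself.

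\begin{theorem}\label{T-finite}
Let $\Phi:M^S\to\Rb^p$ be of class $C^r$, where $1<r<\infty$.
\begin{enumerate}
\item If $X\subset X_\Phi$ is a nondegenerate subshift, then $h(G,X)<\infty$ and
$$h^*(G,X)\le\frac1{r-1}\sup_{\mu\in\cM(X,G)}\Big(\Lambda(\mu)-\liminf_{\cM(X,G)\ni\mu'\to\mu}\Lambda(\mu')\Big).$$
\item Let $\Phi_j\to\Phi$ in $C^r$, and let $\mu_j\in\cM(X_{\Phi_j},G)$ converge to $\mu$, with $\inf_j\Lambda_{\Phi_j}(\mu_j)>-\infty$. Then $\mu\in\cM(X_\Phi,G)$ and
$$\limsup_{j\to\infty}\Big(h_{\mu_j}+\frac{\Lambda_{\Phi_j}(\mu_j)}{r-1}\Big)\le h_\mu+\frac{\Lambda_\Phi(\mu)}{r-1}.$$
\end{enumerate}
\end{theorem}

\section{Separated sets for sparse polynomial maps}

In this section we prove the algebraic estimate on which the paper depends. No group is involved.

\medskip

We write $|\cdot|$ for Euclidean norms and $\|\cdot\|$ for the operator norm of a matrix. For a real or complex matrix $B$ and $t\ge0$, let $\kappa(B,t)$ be the number of eigenvalues of $B^*B$ in $[0,t^2]$. Equivalently, it is the largest dimension of a subspace on which $|Bv|\le t|v|$. The second description gives
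\begin{equation}\label{e-kappa}
\kappa(B+B'+B'',t)\le\kappa(B,t+\|B'\|)+\rank B''.
\end{equation}

A map $\Rb^N\to\Rb^{N'}$ is \emph{$\Delta$-sparse} if $N'\le\Delta N$, each component involves at most $\Delta$ coordinates, and each coordinate is involved in at most $\Delta$ components. A matrix with this pattern of non-zero entries, all of modulus at most $a$, has norm at most $\Delta a$.

\begin{proposition}\label{P-poly}
Given $\Delta,D,R\ge1$, there is $c>0$ such that the following holds for all sufficiently large $L$. Let $m,N$ be positive integers with $N/L\le m\le N$, and let $1\le K\le e^L$ and $k\ge0$. Let $P:\Rb^N\to\Rb^{N'}$ and $\Psi:\Rb^m\to\Rb^N$ be polynomial maps of degree at most $D$, where $P$ is $\Delta$-sparse and its coefficients have modulus at most $e^{RL}$. Suppose that $Z\subset\Rb^m$ satisfies:
\begin{enumerate}
\item for $z\in Z$ and $x=\Psi(z)$, the norms $|z|$, $|x|$, $|P(x)|$ are at most $2\sqrt N$, and $\kappa(DP(x),LK)\le k$;
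\item $|\Psi(z)-\Psi(z')|\ge\sqrt N/K$ for distinct $z,z'\in Z$.
\end{enumerate}
Then $|Z|\le L^{cm}K^k$.
\end{proposition}

Both $c$ and the lower bound for $L$ depend only on $\Delta,D,R$. The proof uses three known facts.

\begin{itemize}
\item[(F1)] \emph{Lelong's inequality} \cite[\S15]{Chirka}. If $\Gamma$ is a complex affine variety of pure dimension $m$, its intersection with a ball of radius $t$ centered on $\Gamma$ has $2m$-dimensional volume at least $\pi^mt^{2m}/m!$.
\item[(F2)] \emph{The bihomogeneous B\'ezout theorem} \cite{MS}. A system of $m+m'$ polynomial equations on $\Cb^m\times\Cb^{m'}$, each of degree at most $D'$ in the first group of variables and at most $1$ in the second, has at most $\binom{m+m'}m(D')^m$ isolated solutions.
\item[(F3)] \emph{Gaussian concentration} \cite[Lemma 1]{LM}. Evaluate a quadratic form on $\Rb^n$ with eigenvalues in $[0,1]$ at a standard Gaussian vector. For $0<\varepsilon\le1$, the value differs from the trace by more than $\varepsilon n$ with probability at most $2e^{-\varepsilon^2n/16}$.
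\end{itemize}

\begin{proof}[Proof of Proposition \ref{P-poly}]
The letter $C$ denotes constants depending only on $\Delta,D,R$. Put $\varepsilon=L^{-2}$, and extend $P$, $\Psi$ and $B=DP$ to complex arguments. We write $B^T$ for the transpose, without conjugation, and $\Pi_E$ for the orthogonal projection onto $E$.

\smallskip

\emph{Step 1: a small family of subspaces.} Call $x\in\Cb^N$ \emph{admissible} if $|x|\le3\sqrt N$. Then at most $9\varepsilon N$ coordinates of $x$ have modulus greater than $L$; call these \emph{large}. Let $J(x)$ consist of all coordinates involved in those components of $P$ which involve a large coordinate. Thus $|J(x)|\le C\varepsilon N$. Obtain $x^\circ$ from $x$ by replacing the large coordinates by $0$, and rounding the real and imaginary parts of the others towards $0$ to multiples of $e^{-(R+1)L}$. There are at most $e^{CLN}$ pairs $(x^\circ,J(x))$.

Suppose that $v$ vanishes on $J(x)$. The rows of $B$ which involve a large coordinate annihilate $v$. In the other rows, the entries of $B(x)$ and $B(x^\circ)$ differ by at most $CL^De^{-L}$. Hence $|(B(x)-B(x^\circ))v|\le\varepsilon|v|$.

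Choose a subspace $E(x)\subset\Cb^N$, depending only on the pair $(x^\circ,J(x))$, of maximal dimension among those whose vectors vanish on $J(x)$ and satisfy $|B(x^\circ)v|\le2\varepsilon K|v|$. Since $K\ge1$,
\begin{equation}\label{e-E}
\dim E(x)\ge\kappa(B(x),\varepsilon K)-C\varepsilon N,\qquad|B(x)v|\le3\varepsilon K|v|\ \text{ for }v\in E(x).
\end{equation}

For $z\in Z$ let $E'(z)$ be the span of the eigenvectors of $B^TB$ at $\Psi(z)$ with eigenvalue at most $(LK)^2$. It has dimension at most $k$. Comparing volumes in (1) and (2) gives $|Z|\le(4K+1)^N$. So the subspaces $E(x)$, $E'(z)$ and $\Cb^N$ form a family with at most $e^{CLN}$ members.

\smallskip

\emph{Step 2: a certificate.} Let $\ell=\lceil L^6\rceil$. For an $\ell$-tuple of vectors $a=(a_j)$ put $[a]=(\frac1\ell\sum_j|a_j|^2)^{1/2}$. If $E\subset\Cb^N$ is a subspace, then $(u_j)\mapsto\sum_j|\Pi_Eu_j|^2$ is a quadratic form on $\Rb^{\ell N}$ with eigenvalues in $[0,1]$ and trace $\ell\dim E$. Since $\varepsilon^2\ell\ge L^2$, (F3) and a union bound give real vectors $u_1,\dots,u_\ell\in\Rb^N$ such that
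\begin{equation}\label{e-test}
\big|[\Pi_Eu]^2-\dim E\big|\le\varepsilon N\quad\text{for every $E$ in our family.}
\end{equation}

Suppose that $x$ is admissible, and that $a_j\in\Cb^N$, $b_j\in\Cb^{N'}$ satisfy
\begin{equation}\label{e-cert}
u_j=a_j+K^{-1}B(x)^Tb_j\quad(1\le j\le\ell),\qquad[a],[b]\le2\sqrt N.
\end{equation}
We claim that
\begin{equation}\label{e-claim}
\kappa(B(x),\varepsilon K)\le[a]^2+C\varepsilon N.
\end{equation}
Indeed, for a unit vector $v\in E(x)$, \eqref{e-E} gives
$$|v^Tu_j|=|v^Ta_j+K^{-1}(B(x)v)^Tb_j|\le|a_j|+3\varepsilon|b_j|.$$
As $u_j$ is real, the supremum of the left side is $|\Pi_{E(x)}u_j|$. Thus $[\Pi_{E(x)}u]\le[a]+6\varepsilon\sqrt N$, and \eqref{e-claim} follows from \eqref{e-E} and \eqref{e-test}.

\smallskip

\emph{Step 3: a lift of the parameter space.} Let $\Omega_0\subset\Cb^m$ be the set of $z$ for which $K^2+B^TB$ is invertible at $\Psi(z)$. It contains $\Rb^m$. On $\Omega_0$ define, with $B$ evaluated at $\Psi(z)$,
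$$a_j(z)=K^2(K^2+B^TB)^{-1}u_j,\qquad b_j(z)=K^{-1}Ba_j(z).$$
These vectors satisfy the equations in \eqref{e-cert}. Put
$$w(z)=\big(z,\ P(\Psi(z)),\ \ell^{-1/2}a(z),\ \ell^{-1/2}b(z)\big),\qquad\Theta(z)=\big(K\Psi(z),w(z)\big).$$
The map $\Theta$ is rational, and it is an injective immersion of $\Omega_0$ because $z$ is one of its components. The closure $\Gamma$ of $\Theta(\Omega_0)$ is an irreducible variety of dimension $m$, and $\Gamma\setminus\Theta(\Omega_0)$ lies in a subvariety of smaller dimension.

At a point $z_0\in Z$ the matrix $B$ is real. Its singular value decomposition and \eqref{e-test} give $[a]\le[u]\le\frac32\sqrt N$, $[b]\le\frac12[u]$, and
$$[a]^2\le[\Pi_{E'(z_0)}u]^2+L^{-4}[u]^2\le k+2\varepsilon N.$$
Let $\Omega$ be the set of $z\in\Omega_0$ such that $|\Theta(z)-\Theta(z_0)|<\varepsilon\sqrt N$ for some $z_0\in Z$. For $z\in\Omega$ and $x=\Psi(z)$ we then have
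\begin{equation}\label{e-range}
|x|\le3\sqrt N,\qquad|\operatorname{Im}x|\le\sqrt N/K,\qquad|w(z)|\le4\sqrt N,
\end{equation}
as well as $[a],[b]\le2\sqrt N$ and $[a]^2\le k+6\varepsilon N$. By \eqref{e-claim},
\begin{equation}\label{e-kprime}
\kappa(B(\Psi(z)),\varepsilon K)\le k':=k+C\varepsilon N\qquad(z\in\Omega).
\end{equation}

\smallskip

\emph{Step 4: the volume from below.} Put $H_0=K^2D\Psi^*D\Psi$ and $H_1=Dw^*Dw$. The volume of $\Theta(\Omega)$ is
$$V=\int_\Omega\det(H_0+H_1)\,dz.$$
By (2), the balls of radius $\varepsilon\sqrt N$ around the points of $\Theta(Z)$ are disjoint. So (F1) and $N^m\ge m!$ give
\begin{equation}\label{e-lower}
V\ge|Z|\,\varepsilon^{2m}.
\end{equation}

\smallskip

\emph{Step 5: the volume from above.} Fix $z\in\Omega$. The matrix $H_1$ is positive definite; let $\lambda_1,\dots,\lambda_m\ge0$ be the eigenvalues of $H_1^{-1}H_0$. For $v\neq0$ in the span of the eigenvectors with $\lambda_i>\varepsilon^{-2}$,
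$$\varepsilon K|D\Psi\,v|>|Dw\,v|\ge|B\,D\Psi\,v|.$$
Thus $D\Psi$ is injective on this span, and by \eqref{e-kprime} at most $k'$ of the $\lambda_i$ exceed $\varepsilon^{-2}$. If $e_j$ denotes the $j$-th elementary symmetric function, it follows that
$$\det(H_0+H_1)=\det H_1\prod_i(1+\lambda_i)\le(1+\varepsilon^{-2})^m\sum_{j\le k'}e_j(\lambda)\det H_1.$$
Now $e_j(\lambda)\det H_1$ is the coefficient of $t^j$ in $\det(tH_0+H_1)$. By the Cauchy--Binet formula,
\begin{equation}\label{e-CB}
\det(H_0+H_1)\le(1+\varepsilon^{-2})^m\sum_{|I|\le k',\ |I|+|J|=m}K^{2|I|}\,|\det D(\Psi_I,w_J)|^2.
\end{equation}
Here $I$ and $J$ are sets of components of $\Psi$ and $w$. There are at most $C\ell N$ components in all, so the number of terms is at most $(C\ell N/m)^m\le L^{Cm}$.

Fix $I,J$ and consider $(\Psi_I,w_J):\Omega\to\Cb^m$. We bound the number of regular preimages of a point. Treat $z$ and $a_1,\dots,a_\ell$ as unknowns, subject to the $\ell N$ equations $(K^2+B^TB)a_j=K^2u_j$ and to the $m$ equations prescribing $(\Psi_I,w_J)$, in which $b_j$ is replaced by $K^{-1}Ba_j$. Every equation has degree at most $2D^2$ in $z$ and at most $1$ in $a$. Over $\Omega_0$ the first equations determine $a$ from $z$, so each regular preimage gives an isolated solution. By (F2) there are at most
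$$\binom{m+\ell N}m(2D^2)^m\le L^{Cm}$$
of them.

Next we bound the volume of the image. Let $j=|I|$. By \eqref{e-range}, the image lies in a product of three real balls, of dimensions $j,j,2(m-j)$ and radii $3\sqrt N,\sqrt N/K,4\sqrt N$. In any dimension $n$, a ball of radius $t\sqrt m$ has volume at most $t^ne^{\pi m}$, as one sees from $\int e^{-\pi|x|^2}dx=1$. Since $N\le Lm$, the image has volume at most $K^{-j}L^{Cm}$.

The real Jacobian of $(\Psi_I,w_J)$ is $|\det D(\Psi_I,w_J)|^2$. By the area formula its integral over $\Omega$ is at most $K^{-|I|}L^{Cm}$. So \eqref{e-CB} gives $V\le L^{Cm}K^{k'}$. Finally $K^{C\varepsilon N}\le e^{CN/L}\le e^{Cm}$, and comparison with \eqref{e-lower} finishes the proof.
\end{proof}

\section{Approximate solutions of sparse smooth equations}

In this section we prove the covering theorem. It concerns equations on an arbitrary graph of bounded degree.

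\medskip

Fix $1<r<\infty$ and put $n=\lceil r\rceil-1$. For a sparse map $F$ we write $\|F\|_r\le A$ if the partial derivatives of orders $1,\dots,n$ of each component are bounded by $A$, and those of order $n$ are $(r-n)$-H\"older with constant $A$. Diameters in this section are taken in the maximum norm.

\begin{theorem}\label{T-cover}
Given $r,\Delta,A$ and $\tau,\gamma\in(0,1)$, there is $\rho_0\in(0,\tau)$ such that for every $\theta\in(0,\rho_0)$ the following holds, with a constant $C_\theta$ independent of $N$, $F$ and $w$. Let $F:\Rb^N\to\Rb^{N'}$ be $\Delta$-sparse with $\|F\|_r\le A$, and let $w\ge0$. Let $Y\subset\Rb^N$ have diameter at most $\rho_0$, and suppose that every $y\in Y$ satisfies
$$|F(y)|\le\theta^r\sqrt N,\qquad\int_{\theta^r}^\tau\kappa(DF(y),t)\,\frac{dt}t\le wN.$$
Then $Y$ can be covered by at most
$$(2N)^{C_\theta}\exp\Big(N\Big(\Big(\frac1{r-1}+\gamma\Big)w+\gamma\Big)\Big)$$
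sets of diameter at most $\theta$.
\end{theorem}

We first pass from one scale to a slightly smaller one. Recall that a set of $N$ elements has at most $e^{NH(\beta)}$ subsets of size at most $\beta N$ when $\beta\le\frac12$, where $H(\beta)=-\beta\log\beta-(1-\beta)\log(1-\beta)$.

\begin{lemma}\label{L-step}
Given $r,\Delta,A$ and $0<\eta\le\frac14\min\{1,r-1\}$, there is $c>0$ such that the following holds for all sufficiently large $L$, with $\rho=e^{-L}$. Let $F:\Rb^N\to\Rb^{N'}$ be $\Delta$-sparse with $\|F\|_r\le A$, let $m$ be an integer with $N/L\le m\le N$, and let $k\ge0$. Let $Y\subset\Rb^N$ have diameter at most $\rho$, and suppose that every $y\in Y$ satisfies
$$|F(y)|\le\rho^r\sqrt N,\qquad\kappa(DF(y),\rho^\eta)\le m,\qquad\kappa(DF(y),\rho^{r-1-3\eta})\le k.$$
Then $Y$ can be covered by at most $L^{cm}e^{\eta Lk}$ sets of diameter at most $\rho^{1+\eta}$.
\end{lemma}

\begin{proof}
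The constants $C$ and the lower bound for $L$ depend only on $r,\Delta,A,\eta$. Since $r-1-3\eta\ge\eta$, we may assume $k\le m$.

Fix $y_*\in Y$, and associate with $y\in Y$ the point $x=(y-y_*)/\rho\in[-1,1]^N$. Let $T(x)=Bx+Q(x)$ be the Taylor polynomial of degree $n$ at $0$ of the map
$$x\mapsto\big(F(y_*+\rho x)-F(y_*)\big)/\rho.$$
Here $B=DF(y_*)$, and $Q$ consists of the terms of degree at least $2$, whose coefficients have modulus at most $C\rho$. By Taylor's formula and sparsity, for $y\in Y$,
\begin{equation}\label{e-taylor}
|T(x)|\le C\rho^{r-1}\sqrt N,\qquad\|DT(x)-DF(y)\|\le C\rho^{r-1}.
\end{equation}
On $[-2,2]^N$ the maps $Q$ and $T$ are Lipschitz for the Euclidean norms, with constants $C\rho$ and $C$.

\smallskip

\emph{Reduction to $m$ parameters.} Let $E$ be spanned by $m$ orthonormal eigenvectors of $B^*B$ with the smallest eigenvalues. Since $\kappa(B,\rho^\eta)\le m$, there is a linear map $B^+$ with $B^+B=I-\Pi_E$ and $\|B^+\|\le\rho^{-\eta}$. With $z=\Pi_Ex$ we have
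\begin{equation}\label{e-fixed}
x=z-B^+Q(x)+B^+T(x).
\end{equation}
We recover $x$ approximately from $z$ by iteration. The iterates need a truncation, because $B^+$ is not controlled in the maximum norm. Put $x^0=0$. Given $x^{j-1}$, let
$$\hat x^j=z-B^+Q(x^{j-1}),\qquad J_j=\{i:|\hat x^j_i|>2\},$$
and obtain $x^j\in[-2,2]^N$ from $\hat x^j$ by setting the coordinates in $J_j$ equal to $0$. For $i\in J_j$ we have $|\hat x^j_i-x_i|\ge1\ge|x_i|$. Therefore
$$|x^j-x|\le|\hat x^j-x|,\qquad|J_j|\le|\hat x^j-x|^2.$$
By \eqref{e-taylor} and \eqref{e-fixed},
$$|\hat x^j-x|\le\rho^{1/2}|x^{j-1}-x|+C\rho^{r-1-\eta}\sqrt N,$$
and so $|\hat x^j-x|\le(\rho^{j/2}+C\rho^{r-1-\eta})\sqrt N$ by induction. In particular $|J_j|\le N/L^4$ for all $j\ge1$. For $t=\lceil2r\rceil$, the point $\tilde x=x^t$ satisfies
\begin{equation}\label{e-approx}
|\tilde x-x|\le C\rho^{r-1-\eta}\sqrt N.
\end{equation}

Divide $Y$ into classes according to $(J_1,\dots,J_t)$. There are at most $e^{tNH(L^{-4})}\le e^{N/L}\le e^m$ classes. On each class $\tilde x=\Psi(z)$ for one polynomial map $\Psi:E\cong\Rb^m\to\Rb^N$ of degree at most $n^t$.

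\smallskip

\emph{Counting within a class.} Put
$$K=L^2\rho^{-\eta},\qquad P=L^{-1}\rho^{-(r-1-\eta)}\,T.$$
Then $K\le e^L$, and the coefficients of $P$ have modulus at most $e^{rL}$. We have $|z|,|\tilde x|\le2\sqrt N$. Also $|P(\tilde x)|\le2\sqrt N$, by \eqref{e-taylor} and \eqref{e-approx}.

By \eqref{e-approx}, the inequality $|\tilde x_i-x_i|>\rho^{r-1-2\eta}$ holds for at most $C\rho^{2\eta}N$ coordinates. In the rows which involve none of them, the entries of $DQ(\tilde x)-DQ(x)$ are at most $C\rho^{r-2\eta}\le C\rho^{r-1}$. Together with \eqref{e-taylor}, this shows that $DT(\tilde x)-DF(y)$ is the sum of a matrix of norm at most $C\rho^{r-1}$ and a matrix of rank at most $N/L^2$. Thus \eqref{e-kappa} gives
\begin{align*}
\kappa(DP(\tilde x),LK)&=\kappa(DT(\tilde x),L^4\rho^{r-1-2\eta})\\
&\le\kappa(DF(y),\rho^{r-1-3\eta})+N/L^2\le k+N/L^2.
\end{align*}
Choose a maximal subset $Y'$ of the class whose points $\tilde x$ are at mutual Euclidean distances at least $\sqrt N/K$. By Proposition \ref{P-poly}, and since $k\le m$ and $N/L\le m$,
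$$|Y'|\le L^{Cm}K^{k+N/L^2}\le L^{C'm}e^{\eta Lk}.$$
Since $r-1-\eta\ge3\eta$, maximality and \eqref{e-approx} show that for every $y$ in the class there is $y'\in Y'$ whose rescaled point $x'$ satisfies $|x-x'|\le2\sqrt N/K$.

\smallskip

\emph{Return to the maximum norm.} For such a pair, $|x_i-x'_i|>\rho^\eta/2$ holds for at most $16N/L^4$ coordinates. Specify the set of these coordinates. For each of them specify also an interval containing $x_i$, taken from a fixed cover of $[-1,1]$ by at most $3\rho^{-\eta}$ intervals of length $\rho^\eta$. The number of possible specifications is at most
$$e^{NH(16L^{-4})}(3\rho^{-\eta})^{16N/L^4}\le e^{N/L}\le e^m.$$
The points $x$ with a given $y'$ and a given specification form a set of diameter at most $\rho^\eta$. Multiplying by $\rho$ gives the required cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-cover}]
Choose $\eta$ as in Lemma \ref{L-step}, so small that $a=r-1-3\eta$ satisfies
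$$\frac{1+\eta}a\le\frac1{r-1}+\frac\gamma2.$$
Put $L_i=(1+\eta)^iL_0$ and $\rho_i=e^{-L_i}$ for $i\ge-1$. Take $L_0$ so large that the lemma applies to all $L\ge L_0$, that $\rho_{-1}^a\le\tau$ and $\rho_0^{\eta/2}\le\tau$, and that
\begin{equation}\label{e-sum}
c\Big(\frac2\eta+1\Big)\sum_{i\ge0}\frac{\log L_i}{L_i}\le\frac\gamma2.
\end{equation}
Let $I$ be the first index with $\rho_I\le\theta$. Divide $Y$ into at most $(N+1)^I$ parts on which the numbers $k_i=\kappa(DF(y),\rho_i^a)$, $0\le i<I$, are constant, and fix one part.

The intervals $[\rho_i^a,\rho_{i-1}^a]$, $0\le i<I$, lie in $[\theta^r,\tau]$ and do not overlap. On the $i$-th of them $\kappa(DF(y),t)\ge k_i$, and its length for $dt/t$ is $a\eta L_i/(1+\eta)$. The integral hypothesis therefore gives
\begin{equation}\label{e-main}
\sum_{0\le i<I}\eta L_ik_i\le\frac{1+\eta}a\,wN.
\end{equation}
Applied on $[\rho_i^\eta,\rho_i^{\eta/2}]$, the same hypothesis gives $\kappa(DF(y),\rho_i^\eta)\le2wN/(\eta L_i)$. So Lemma \ref{L-step} applies at the scale $\rho_i$, with $k=k_i$ and
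$$m=m_i=\min\Big\{N,\Big\lceil\Big(\frac{2w}\eta+1\Big)\frac N{L_i}\Big\rceil\Big\}.$$
Apply it for $i=0,\dots,I-1$ in turn, each time to the subsets of our part obtained at the previous step. We get a cover by sets of diameter at most $\rho_I\le\theta$. By \eqref{e-sum} and \eqref{e-main}, the logarithm of its cardinality is at most
$$\sum_{0\le i<I}(\eta L_ik_i+cm_i\log L_i)\le\Big(\frac1{r-1}+\frac\gamma2\Big)wN+\frac\gamma2(w+1)N+c\sum_{0\le i<I}\log L_i.$$
The last sum and the factor $(N+1)^I$ are absorbed in $(2N)^{C_\theta}$.
\end{proof}

\section{Tail entropy of smooth subshifts}

In this section we apply Theorem \ref{T-cover} to microstates. Theorems \ref{T-smooth} and \ref{T-finite} will follow from the next estimate.

\begin{proposition}\label{P-local}
Let $\tau,\gamma\in(0,1)$, and consider a family of maps $M^S\to\Rb^p$ which is bounded in $C^r$. There is a finite open cover $\cU$ of $M^G$ such that, for every $\Phi$ in the family, the following hold.
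\begin{enumerate}
\item For every subshift $X\subset X_\Phi$, with $\cU$ restricted to $X$,
$$h(G,X|\cU)\le\Big(\frac1{r-1}+\gamma\Big)\sup_{\mu\in\cM(X,G)}W^\tau(\mu)+\gamma.$$
\item For every $\mu\in\cM(X_\Phi,G)$ with $W^\tau(\mu)<\infty$, regarded as a measure on $M^G$,
$$h_\mu\le h_\mu(G,\cU)+\Big(\frac1{r-1}+\gamma\Big)W^\tau(\mu)+\gamma.$$
\end{enumerate}
\end{proposition}

We first attach a sparse map to each $\sigma:G\to\Sym(d)$. Let $\pi$ be the nearest point projection onto $M$ from a tubular neighborhood. Using fixed cut-off functions, choose compactly supported maps $\tilde\Phi$ on $(\Rb^q)^S$ and $\xi$ on $\Rb^q$ which agree with $\Phi\circ\pi^S$ near $M^S$ and with $\mathrm{id}-\pi$ near $M$. Write $a\cdot g=\sigma_{g^{-1}}(a)$, and define
$$F_\sigma:(\Rb^q)^d\to(\Rb^{p+q})^d,\qquad F_\sigma(y)_a=\big(\tilde\Phi((y_{a\cdot s})_{s\in S}),\ \xi(y_a)\big).$$
Since each $\sigma_g$ is a permutation, $F_\sigma$ is $\Delta$-sparse with $\Delta=(p+q)(|S|+1)$. Moreover $\|F_\sigma\|_r\le A$, with $A$ independent of $\sigma$ and of the member $\Phi$ of the family. With $\mathbf x=(x^1,\dots,x^d)\in(M^G)^d$ we associate
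$$y(\mathbf x)=(x^1_e,\dots,x^d_e)\in M^d.$$

The next lemma is the moment argument familiar from L\"uck's approximation theorem \cite{Luck}.

\begin{lemma}\label{L-micro}
Let $X\subset M^G$ be closed and invariant. Consider a sequence of microstates $\mathbf x\in X^{d}_{E,\delta,\sigma}$ along which $E\uparrow G$, $\delta\to0$, and $\sigma$ runs through a subsequence of the sofic approximation. Suppose that $\frac1d\sum_a\delta_{x^a}$ converges to $\mu$. Then $\mu$ is invariant, and $y=y(\mathbf x)$ has the following properties.
\begin{enumerate}
\item For $g\in G$ and $\theta>0$, the proportion of indices $a$ with $|x^a_g-y_{a\cdot g}|>\theta$ tends to $0$.
\item If $\mu$ is supported on $X_\Phi$, then $\frac1d|F_\sigma(y)|^2\to0$.
\item For continuous $\psi$ with $\psi(1)=0$, $\frac1d\tr\psi(|DF_\sigma(y)|)\to\int\psi\,d\nu_{\Phi,\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $g$, the points $g^{-1}x^a$ and $x^{a\cdot g}$ are close for most $a$. This gives the invariance of $\mu$. Taking the coordinate at $e$ gives (1). By (1), for every continuous function $\varphi$ on $M^G$ of finitely many coordinates,
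\begin{equation}\label{e-emp}
\frac1d\sum_a\varphi\big((y_{a\cdot g})_{g\in G}\big)\to\int\varphi\,d\mu.
\end{equation}
The choice $\varphi(x)=|\Phi(x|_S)|^2$ gives (2).

Split $(\Rb^q)^d$ into the directions tangent and normal to $M^d$ at $y$. Then $DF_\sigma(y)^*DF_\sigma(y)=\cD^*\cD\oplus I$, where $\cD$ acts on $\bigoplus_aT_{y_a}M$ by
$$(\cD v)_a=\sum_{s\in S}\partial_s\Phi\big((y_{a\cdot t})_{t\in S}\big)v_{a\cdot s}.$$
Fix $j\ge0$ and put $\varphi_j(x)=\tr\big(((\cD_x^*\cD_x)^j)_{e,e}\big)$. For a proportion of indices $a$ tending to $1$, the map $g\mapsto a\cdot g$ is injective and satisfies $(a\cdot g)\cdot h=a\cdot(gh)$ on any prescribed finite subset of $G$. For these $a$, the $a$-th diagonal block of $(\cD^*\cD)^j$ has trace $\varphi_j((y_{a\cdot g})_g)$. The other blocks are uniformly bounded. By \eqref{e-emp},
$$\frac1d\tr(\cD^*\cD)^j\to\int t^{2j}\,d\nu_{\Phi,\mu}(t).$$
All the operators are uniformly bounded, so (3) follows by polynomial approximation.
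\end{proof}

\begin{proof}[Proof of Proposition \ref{P-local}]
Let $\gamma'>0$ be small, and take $\rho_0$ from Theorem \ref{T-cover} for $r,\Delta,A,\tau,\gamma'$. Cover $M$ by finitely many open sets $O$ of diameter at most $\rho_0$, and let $\cU$ consist of the sets $\{x:x_e\in O\}$.

We treat both assertions together. For (1), let $W=\sup_{\cM(X,G)}W^\tau$, which we may assume finite, and let $\mathcal X=X^d_{E,\delta,\sigma}$. For (2), let $X=M^G$, $W=W^\tau(\mu)$ and $\mathcal X=X^d_{E,\delta,\sigma,\mu,\cL}$.

Fix a finite open cover $\cV$ of $X$. By the Lebesgue number lemma there are a finite set $E_1\subset G$ and $\theta\in(0,\rho_0)$ such that, for every $\zeta\in M^{E_1}$, the set
\begin{equation}\label{e-leb}
\{x\in X:|x_g-\zeta_g|_\infty\le2\theta\text{ for all }g\in E_1\}
\end{equation}
lies in a member of $\cV$. Choose $\beta\in(0,\frac12)$ with $H(\beta)+\beta\log|\cV|\le\gamma'$.

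We claim that if $E$ and $\cL$ are large enough, $\delta$ is small enough, and $\sigma=\sigma_i$ with $i$ large, then every $\mathbf x\in\mathcal X$ satisfies, with $y=y(\mathbf x)$:
\begin{itemize}
\item[(a)] $|x^a_g-y_{a\cdot g}|_\infty\le\theta$ for all $g\in E_1$, except for at most $\beta d$ indices $a$;
\item[(b)] $|F_\sigma(y)|\le\theta^r\sqrt{qd}$;
\item[(c)] $\int_{\theta^r}^\tau\kappa(DF_\sigma(y),t)\,dt/t\le(W+\gamma')d$.
\end{itemize}
Otherwise there is a sequence of counterexamples as in Lemma \ref{L-micro}. Its empirical measures converge to a member of $\cM(X,G)$ in case (1), and to $\mu$ in case (2). The integral in (c) equals $\tr\psi(|DF_\sigma(y)|)$ for the continuous function
$$\psi(t)=\log^+\frac\tau{\max\{t,\theta^r\}}\le\log^+\frac\tau t.$$
So the three parts of the lemma contradict the failure of (a), (b) or (c), and the claim holds.

Let $U\in\cU^d$. The set $Y=y(\mathcal X\cap U)$ has diameter at most $\rho_0$ in the maximum norm. By (b) and (c), Theorem \ref{T-cover} applies with $N=qd$ and $w=(W+\gamma')/q$. It covers $Y$ by subsets $Y_0$ of diameter at most $\theta$.

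Fix such a subset, a point $y^*\in Y_0$, and a microstate $\mathbf x\in\mathcal X$ with $y(\mathbf x)\in Y_0$. For every index $a$ which is not exceptional in (a), the point $x^a$ lies in the set \eqref{e-leb} with $\zeta_g=y^*_{a\cdot g}$. So it lies in a member of $\cV$ depending only on $Y_0$ and $a$. Specifying the exceptional indices, and a member of $\cV$ for each, we cover all these microstates by at most $e^{\gamma'd}$ members of $\cV^d$. Altogether
$$\frac1d\log\cov(\cV^d,\mathcal X\cap U)\le\Big(\frac1{r-1}+\gamma'\Big)(W+\gamma')+(q+1)\gamma'+\frac{C_\theta\log(2qd)}d.$$
If $\gamma'$ is small in terms of $\gamma,r,q$, the upper limit of the right side as $d\to\infty$ is at most $(\frac1{r-1}+\gamma)W+\gamma$. Since $\cV$ is arbitrary, this proves (1). For (2), use in addition
$$\cov(\cV^d,\mathcal X)\le\cov(\cU^d,\mathcal X)\max_{U\in\cU^d}\cov(\cV^d,\mathcal X\cap U),$$
and take the infimum over $\cL,E,\delta$ and then the supremum over $\cV$.
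\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{T-finite}]
(1) Since $\Lambda$ is bounded on $\cM(X,G)$, so is $\Lambda^\tau-\Lambda$. Letting $\gamma\to0$ in Proposition \ref{P-local}(1) and using \eqref{e-W}, we get
$$h^*(G,X)\le\frac1{r-1}\sup_{\mu\in\cM(X,G)}\big(\Lambda^\tau(\mu)-\Lambda(\mu)\big)<\infty\qquad(0<\tau<1).$$
In particular $h(G,X)<\infty$. Take $\tau_j\downarrow0$, and measures $\mu_j$ which attain this supremum for $\tau_j$ up to $1/j$. We may assume $\mu_j\to\mu$. For fixed $\tau$ we have $\Lambda^{\tau_j}\le\Lambda^\tau$ eventually, and hence
$$(r-1)h^*(G,X)\le\Lambda^\tau(\mu)-\liminf_j\Lambda(\mu_j).$$
Let $\tau\to0$.

(2) The measure $\mu$ is supported on $X_\Phi$, because
$$\int|\Phi(x|_S)|\,d\mu=\lim_j\int|\Phi_j(x|_S)|\,d\mu_j=0.$$
The numbers $\Lambda^\tau_{\Phi_j}(\mu_j)-\Lambda_{\Phi_j}(\mu_j)$ are bounded by a constant $C$ independent of $j$ and of $\tau<1$. Apply Proposition \ref{P-local}(2) to the family $\{\Phi_j\}$. With \eqref{e-W} it gives
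$$h_{\mu_j}+\frac{\Lambda_{\Phi_j}(\mu_j)}{r-1}\le h_{\mu_j}(G,\cU)+\frac{\Lambda^\tau_{\Phi_j}(\mu_j)}{r-1}+\gamma(C+1).$$
The first term on the right is upper semi-continuous in the measure, and the second is continuous in the equation and the measure. So the upper limit of the left side is at most $h_\mu+\Lambda^\tau_\Phi(\mu)/(r-1)+\gamma(C+1)$. Let $\gamma$ and $\tau$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-smooth}]
Theorem \ref{T-finite}(1) gives
$$h^*(G,X)\le\frac{\sup\Lambda-\inf\Lambda}{r-1}$$
for every $r>1$. So $h^*(G,X)\le0$. The other assertions follow from the facts recalled in section 2 and the compactness of $\cM(X,G)$.
\end{proof}

The following example shows that both theorems are sharp, whatever the sofic group.

\begin{example}\label{E-sharp}
Let $M$ be a circle with arc length parameter $t$, let $S=\{e\}$, and let $\Phi(x)=\varphi(x_e)$. Then $\Lambda(\mu)=\int\log|\varphi'(x_e)|\,d\mu$.

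Choose a point $t_0$, and disjoint arcs $I_j$ of length comparable to $j^{-2}$ which avoid a neighborhood of $t_0$. Let $\chi_j$ be rescaled copies of one bump function, supported in $I_j$ and equal to $1$ on its middle half. Put
$$\varphi(t)=\varphi_0(t)+\sum_j\frac{e^{-rj}}j\,\chi_j(t)\sin(e^jt),$$
where $\varphi_0$ is smooth and supported near $t_0$, with $\varphi_0(t_0)=0$ and $\varphi_0'(t_0)=1$. The summands have disjoint supports and $C^r$ norms $O(1/j)$, so $\varphi$ is of class $C^r$. For large $j$, the set $Z_j$ of zeros of $\varphi$ in the middle half of $I_j$ has $e^{j+o(j)}$ elements, and $|\varphi'|=e^{-(r-1)j}/j$ on $Z_j$.

Let $\mu_j$ be the Bernoulli measure whose base gives mass $1-1/j$ to $t_0$ and spreads the rest uniformly over $Z_j$. The sofic entropy of a Bernoulli measure is the Shannon entropy of its base \cite{Bowen}. Hence
$$h_{\mu_j}\to1,\qquad\Lambda(\mu_j)\to-(r-1).$$
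The measures $\mu_j$ converge to the point mass $\mu$ at the constant configuration $t_0$, and $h_\mu=\Lambda(\mu)=0$. So the coefficient $\frac1{r-1}$ in Theorem \ref{T-finite}(2) cannot be replaced by a smaller one.

If $e^{-rj}/j$ is replaced by $e^{-j^2}$, then $\varphi$ is of class $C^\infty$, and still $h_{\mu_j}\to1>h_\mu$. So nondegeneracy cannot be omitted from Theorem \ref{T-smooth}.
\end{example}

\section{Equations over ordered groups}

In this section we show that nondegeneracy is automatic when the equation can be solved for an extreme variable. This is the reason why the classical theorems for maps need no hypothesis.

\medskip

\emph{In this section $G_+\subset G$ is a subsemigroup with $G_+\cup G_+^{-1}=G$, and $G_{++}=G_+\setminus G_+^{-1}$.}

\medskip

One may take for $G_+$ the non-negative elements of a left order, or the preimage of $[0,\infty)$ under a homomorphism $G\to\Rb$. For an injective linear map $a$ we put $\Jac a=\det(a^*a)^{1/2}$.

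\begin{theorem}\label{T-order}
Suppose that $s_0\in S$ satisfies $s_0^{-1}s\in G_{++}$ for all $s\in S\setminus\{s_0\}$. Let $X\subset X_\Phi$ be a $C^r$ subshift such that $\partial_{s_0}\Phi(x|_S)$ is injective for every $x\in X$. Then
$$\Lambda(\mu)\ge\int\log\Jac\partial_{s_0}\Phi(x|_S)\,d\mu(x)\quad\text{for all }\mu\in\cM(X,G).$$
In particular $X$ is nondegenerate, and it is asymptotically $h$-expansive if $\Phi$ is of class $C^\infty$.
\end{theorem}

We use the noncommutative Jensen inequality, proposed by Arveson \cite{Arveson} and proved in general by Labuschagne \cite{Lab}; see also \cite{Exel}. Let $\mathcal N$ be a von Neumann algebra with a faithful normal tracial state. Let $\cA$ be a weak star closed unital subalgebra such that $\cA+\cA^*$ is weak star dense in $\mathcal N$. Suppose that the trace-preserving conditional expectation $\mathbb E$ onto $\cA\cap\cA^*$ is multiplicative on $\cA$. Then the Fuglede--Kadison determinant satisfies
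\begin{equation}\label{e-jensen}
\det b\ge\det\mathbb E(b)\qquad(b\in\cA).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T-order}]
We may assume $k=\dim M\ge1$. Choose Borel orthonormal frames of the tangent spaces of $M$, and of the images of the maps $\partial_{s_0}\Phi(x|_S)$. Follow $\cD_x$, at each site, by the orthogonal projection onto the corresponding image. In these frames we obtain an operator
$$(T_xv)_g=\sum_{s\in S}a_s(g^{-1}x)v_{gs}\quad\text{on }\ell^2(G,\Cb^k),$$
where the $a_s$ are bounded Borel matrix functions, $|\det a_{s_0}(x)|=\Jac\partial_{s_0}\Phi(x|_S)$, and $T_x^*T_x\le\cD_x^*\cD_x$.

Thus $T=\sum_sa_su_s$ belongs to $\mathcal N=M_k(L^\infty(X,\mu)\rtimes G)$, where $(u_sv)_g=v_{gs}$. The determinant is monotone on positive elements. So, for the normalized trace of $\mathcal N$, we have $\Lambda(\mu)\ge k\log\det T$.

Let $\cA$ be the weak star closed span of the elements $au_g$ with $a\in M_k(L^\infty(X,\mu))$ and $g\in G_+$. Since $G_+\cup G_+^{-1}=G$, the space $\cA+\cA^*$ is dense. The algebra $\cA\cap\cA^*$ is the crossed product by the subgroup $G_0=G_+\cap G_+^{-1}$. A product of two elements of $G_+$ lies in $G_0$ only if both do, so $\mathbb E$ is multiplicative on $\cA$.

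By the hypothesis on $s_0$, the element $b=u_{s_0}^{-1}T$ belongs to $\cA$, and $\mathbb E(b)=u_{s_0}^{-1}a_{s_0}u_{s_0}$. Now \eqref{e-jensen} gives
$$k\log\det T=k\log\det b\ge\int\log|\det a_{s_0}(x)|\,d\mu(x),$$
which is the stated inequality. The integrand is continuous on the compact set $X$, so it is bounded below. The last assertion follows from Theorem \ref{T-smooth}.
\end{proof}

The first consequence is the direct counterpart of the theorems of Yomdin, Newhouse and Buzzi.

\begin{corollary}\label{C-rec}
Let $S'\subset G_{++}$ be finite and non-empty. For a $C^\infty$ map $f:M^{S'}\to M$ put
$$X(f)=\big\{x\in M^G:x_g=f((x_{gs})_{s\in S'})\text{ for all }g\in G\big\}.$$
Then $X(f)$ is asymptotically $h$-expansive, and it has a measure of maximal entropy whenever it has an invariant measure. The function $f\mapsto h(G,X(f))$ is upper semi-continuous for the $C^\infty$ topology.
\end{corollary}

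\begin{proof}
Take $S=S'\cup\{e\}$, $s_0=e$ and $\Phi(x)=x_e-f(x|_{S'})\in\Rb^q$. The derivative $\partial_e\Phi$ is an isometric inclusion. So $\Lambda\ge0$ by Theorem \ref{T-order}, and Theorem \ref{T-smooth} applies.

Let $f_j\to f$ in $C^\infty$. After passing to a subsequence we may assume that $h(G,X(f_j))$ tends to its upper limit, that this is not $-\infty$, and that measures $\mu_j$ of maximal entropy on $X(f_j)$ converge to some $\mu$. By Theorem \ref{T-finite}(2) and $\Lambda\ge0$,
$$\lim_jh(G,X(f_j))\le h_\mu+\frac{\Lambda_\Phi(\mu)}{r-1}\le h(G,X(f))+\frac{\Lambda_\Phi(\mu)}{r-1}$$
for every $r>1$. Let $r\to\infty$.
\end{proof}

For $G=\Zb$ and $S'=\{-1\}$, the space $X(f)$ is the natural extension of $f$. The free group example of the introduction is obtained from the homomorphism sending $a$ and $b$ to $1$. The corollary also covers space-time systems of coupled maps on an arbitrary sofic group $H$, by taking $G=H\times\Zb$.

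The next consequence concerns equations with no preferred direction.

\begin{corollary}\label{C-laplace}
Let $G$ be left-orderable and sofic, let $S'=(S')^{-1}\subset G\setminus\{e\}$ be finite and non-empty, and let $V:\Tb\to\Tb$ be of class $C^\infty$, where $\Tb=\Rb/\Zb$. Then the space of solutions in $\Tb^G$ of
$$\sum_{s\in S'}(x_{gs}-x_g)=V(x_g)\qquad(g\in G)$$
is asymptotically $h$-expansive.
\end{corollary}

\begin{proof}
Let $s_0$ be the least element of $S=S'\cup\{e\}$ in a left order. Since $S'$ is symmetric, $s_0\neq e$. So $x_{gs_0}$ enters the equation with coefficient $1$. Embed $\Tb$ isometrically in $\Rb^2$, with its identity at the origin, and apply Theorem \ref{T-order}.
\end{proof}

\section{Actions over compact abelian groups}

In this section we return to \cite[Question 7.8]{CZ}, which asks whether an action of a sofic group by automorphisms of a compact metric group is asymptotically $h$-expansive exactly when it has finite entropy. No order on $G$ is needed here.

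\begin{theorem}\label{T-alg}
Let $G$ act by automorphisms on a compact abelian group $X$ whose dual is a finitely presented $\Zb G$-module. For every sofic approximation, the action is asymptotically $h$-expansive if and only if $h(G,X)<\infty$.
\end{theorem}

\begin{proof}
The ``only if'' part is \cite[Corollary 3.3]{CZ}. For the converse, a finite presentation identifies $X$ with
$$\Big\{x\in(\Tb^k)^G:\sum_{s\in S}A_sx_{gs}=0\text{ for all }g\in G\Big\},$$
for some finite set $S$ and integer $l\times k$ matrices $A_s$. Embed the flat tori $\Tb^k$ and $\Tb^l$ isometrically in Euclidean spaces, with the identity of $\Tb^l$ at the origin. Then $X$ is a $C^\infty$ subshift. In the standard frames, $|\cD_x|=|A|$ for every $x\in X$, where
$$A:\ell^2(G)^k\to\ell^2(G)^l,\qquad(Av)_g=\sum_{s\in S}A_sv_{gs}.$$
So $\nu_{\Phi,\mu}$ is the spectral measure $\nu$ of $|A|$, whatever $\mu$ is.

By Hayes \cite[Theorem 1.1]{Hayes}, $h(G,X)<\infty$ holds if and only if $A$ is injective. Thus $\nu(\{0\})=0$. By Elek and Szab\'o \cite{ES}, the spectral measure of a matrix over the integral group ring of a sofic group satisfies $\int_{(0,\infty)}\log t\,d\nu(t)\ge0$. Hence $\Lambda\ge0$, and Theorem \ref{T-smooth} applies.
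\end{proof}

The lower bound for the determinant comes from an order in Corollary \ref{C-laplace}, and from integrality in Theorem \ref{T-alg}. We do not know what happens when neither is available.

\begin{question}
Is the space of solutions in Corollary \ref{C-laplace} nondegenerate for every torsion-free sofic group?
\end{question}

\end{document}
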